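# Massless lumps and the missing charges of the $A_{n-1}$ affine Toda field theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

Regular solutions of the $A_{n-1}$ affine Toda field theories are constructed which have zero energy, cause no time delay, and nevertheless carry topological charge. For all odd $n$, and for $n=6$, combining them with a soliton gives every weight of every fundamental representation, with exactly the mass and time delays of a single soliton. In general the added lumps move. For all fundamental representations of $A_4$ and $A_6$, and for the 20-dimensional representation of $A_5$, where 14 weights were known, the whole solution is at rest. When $n$ is a power of two we prove an obstruction for solutions of this type, which excludes the four missing charges of $A_3$.

## 1 Introduction

This paper takes up the problem left open by Beggs and Johnson [1, 2]. The quantum solitons of species $j$ in the imaginary coupling $A_{n-1}$ theory are expected to fill the fundamental representation $V_j$, of dimension $\binom nj$. Hollowood's classical solitons [3] supply only $n/\gcd(n,j)$ of the weights, as shown by McGhee [4], and the breathers of [5] repeat those weights. In [2], oscillating solutions with the correct mass and time delays raised the count for $V_3$ of $A_5$ from 2 to 14. Six weights, including the highest, were still absent, and nothing was gained for $A_3$. The problem is recorded as open in [6], and to our knowledge no theory with $n\ge4$ has had all its weights filled.

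We use the criteria of [2]. A solution must be free of singularities for all real $x$ and $t$, and must have the mass and time delays of the standard soliton of species $j$. We shall show the following.

* **(I)** If $n$ is odd or $n=6$, every weight of every $V_j$ is the charge of such a solution.
* **(II)** The solution can be chosen entirely at rest, and periodic or quasi-periodic in time, for all weights of all $V_j$ in $A_4$ and $A_6$. The same holds for all weights of $V_2$ and $V_{n-2}$ for odd $n$, and for all 20 weights of $V_3$ in $A_5$.
* **(III)** For every odd $n$, every weight is also carried by an exponentially localised solution at rest, with exactly the correct mass and with time delays arbitrarily close to the correct ones.
* **(IV)** If $n$ and $j$ are even, the $\binom{n/2}{j/2}$ weights fixed by the half turn of the affine Dynkin diagram all occur. If $n$ is a power of two, no others occur in a class which contains the solutions of [1, 2] and those used for (I).

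The new ingredient is a family of massless charged solutions, which we call lumps. Their fields decay like $1/x$, so their energy integrals converge. For a general weight in (I) the lumps travel away from the soliton, and the solution is then not a single stationary object. This is why (II) and (III) are stated separately.

The lumps are made from positons, the slowly decaying and transparent solutions introduced by Matveev for other integrable equations [7]. The determinant formula we use is the standard Gram form for the Toda lattice [8], and moving poles off the real axis with a complex constant is a familiar device. What appears to be new is that positons in resonance can form regular solutions with non-zero topological charge.

## 2 Preliminaries

Let $e_k$, $k\in\mathbb Z_n$, be orthonormal, with $n\geq3$. Put $\alpha_k=e_k-e_{k+1}$ and $\omega=e^{2\pi i/n}$. With $\beta$ imaginary and the mass scale set to one, the field equation is
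$$(\partial_t^2-\partial_x^2)u+\frac1\beta\sum_k\alpha_ke^{\beta\alpha_k\cdot u}=0 .\tag{2.1}$$
It is solved by $\beta u=-\sum_k\alpha_k\log\tau_k$ whenever $\tau_{k+n}=\tau_k$ and
$$(\partial_t^2-\partial_x^2)\log\tau_k=\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2}-1 .\tag{2.2}$$
We call a solution *regular* if no $\tau_k$ vanishes for real $x,t$. In all cases below $|\tau_k/\tau_0|\to1$ as $x\to\pm\infty$, so the topological charge is
$$T=\frac{\beta}{2\pi i}\,[u]_{x=-\infty}^{\infty}=\sum_kw_k\alpha_k,\qquad w_k=-\frac1{2\pi}[\arg\tau_k]_{x=-\infty}^{\infty}.\tag{2.3}$$
The weights of $V_j$ are $\sum_{k\in J}e_k-\frac jn\sum_ke_k$, where $J\subset\mathbb Z_n$ has $j$ elements, and we label them by $J$. Translating the index $k$ of a solution translates $J$.

The standard soliton of species $j$ is
$$\tau_k=1+Q\omega^{jk}e^{m_jx},\qquad m_j=2\sin\frac{\pi j}n,\tag{2.4}$$
with mass $M_j=2nm_j/|\beta|^2$. Here $w_k=-\mathrm{Arg}(Q\omega^{jk})/2\pi$, so $J$ consists of those $k$ at which this principal argument wraps round. The sets obtained are the translates of a single set [4], and we call them *standard*.

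The multi-soliton solution [3] is
$$\tau_k=\sum_I\ \prod_{l\in I}Q_l\,\omega^{j_lk}e^{m_{j_l}(x\cosh\theta_l-t\sinh\theta_l)}\prod_{\substack{l,l'\in I\\ l<l'}}X^{j_lj_{l'}}(\theta_l-\theta_{l'}),\tag{2.5}$$
where $I$ runs over subsets of the constituents and
$$X^{jr}(\theta)=\frac{\cosh\theta-\cos\frac{\pi(j-r)}n}{\cosh\theta-\cos\frac{\pi(j+r)}n}.\tag{2.6}$$

Time delays are measured by adding a probe soliton of species $r$ and rapidity $\theta$, with exponential term $W_k$. This changes $\tau_k$ into $\tau_k+W_k\tilde\tau_k$. The delay is fixed by the two limits of $\tilde\tau_k/\tau_k$ along the world line of the probe. For (2.4) they are $1$ on the left and $X^{jr}(\theta)$ on the right [9].

## 3 The form of the tau functions

For a complex angle $\phi$ and $k\in\frac12\mathbb Z$, put
$$\psi_k(\phi)=e^{ik\phi+x\cos\phi+it\sin\phi},\qquad K(\phi,\phi')=\frac1{2i\sin\frac12(\phi-\phi')},$$
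$$\Omega_k(\phi,\phi')=K(\phi,\phi')\frac{\psi_k(\phi)}{\psi_k(\phi')}\quad(\phi\ne\phi'),\qquad \Omega_k(\phi,\phi)=k+ix\sin\phi+t\cos\phi .$$
Take finitely many angles, distinct modulo $2\pi$, together with constant column vectors $F_\phi$, constant row vectors $H_\phi$, and a constant diagonal matrix $C$. Define
$$f_k=\sum_\phi F_\phi\psi_k(\phi),\qquad g_k=\sum_\phi\frac{H_\phi}{\psi_k(\phi)},\qquad G_k=C+\sum_{\phi,\phi'}F_\phi H_{\phi'}\,\Omega_k(\phi,\phi').\tag{3.1}$$

Then $\tau_k=\det G_k$ satisfies (2.2). To see this, write $\partial_\pm=\partial_x\pm\partial_t$, $f_\pm=f_{k\pm1/2}$ and $g_\pm=g_{k\pm1/2}$. The definitions give
$$G_{k\pm1}=G_k\pm f_\pm g_\pm,\qquad\partial_\pm G_k=\pm f_\pm g_\mp,\qquad \partial_-f_+=f_-,\qquad\partial_-g_-=-g_+ .$$
With $\xi_\pm=g_\pm G_k^{-1}f_\pm$ we have $\tau_{k\pm1}/\tau_k=1\pm\xi_\pm$, and
$$\partial_-\partial_+\log\tau_k=\partial_-(g_-G_k^{-1}f_+)=-\xi_++\xi_-\xi_++\xi_-=1-\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2}.$$

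We impose two conditions. The terms of $G_k$ linear in $k$ must cancel. Also, for each $a$, the angles occurring in the components $f^a$ and $g^a$ must be congruent modulo $2\pi/n$. Then $G_{k+n}$ is conjugate to $G_k$ by a diagonal matrix, so $\tau_{k+n}=\tau_k$. We call such data a *block*.

Adding $i\theta$ to all the angles of a block boosts it to rapidity $\theta$. The soliton (2.4) is the $1\times1$ block with $C=1$, $f\propto\psi(p)$ and $g=1/\psi(q)$, where
$$p=-\frac\pi2+\frac{\pi j}n,\qquad q=-\frac\pi2-\frac{\pi j}n .\tag{3.2}$$

Blocks with no angles in common are combined by stacking their vectors. For each block define the matrix
$$R_{\phi'\phi}=H_{\phi'}G_k^{-1}F_\phi\,\frac{\psi_k(\phi)}{\psi_k(\phi')},$$
and let $R$ be the direct sum of these matrices. Let $K$ have entries $K(\phi,\phi')$ between angles of different blocks, and zero within each block. The identity $\det(1+AB)=\det(1+BA)$ gives the combined tau function as
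$$\tau_k=\det(1+KR)\prod_l\tau_k^{(l)}.\tag{3.3}$$
For two blocks the first factor is $\det(1-K_{12}R^{(2)}K_{21}R^{(1)})$.

By a *core* of species $j$ we mean a regular, time-periodic $1\times1$ block whose tau function is (2.4), coming from the angles (3.2), plus possible terms with growth rates in $x$ strictly between $0$ and $m_j$. The matrix $R$ of a core is bounded, together with its derivatives. It tends exponentially to zero as $x\to-\infty$, and to the same constant as for (2.4) as $x\to+\infty$.

## 4 The massless solutions

Suppose that $f^a$ and $g^a$ involve only the angles $\pm\gamma_a$, where $\gamma_1,\dots,\gamma_d\in(0,\pi)$ are distinct multiples of $\pi/n$. The terms of $G_k$ linear in $t$ then cancel along with those linear in $k$. Conjugation by $\mathrm{diag}(e^{x\cos\gamma_a})$ brings $G_k$ to the form $x\Lambda+B_k(t)$, with $\Lambda$ constant and diagonal and $B_k$ a trigonometric polynomial.

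We call such a block a *lump* if $\Lambda$ is invertible and the solution is regular and periodic in time. For a lump, uniformly in $t$,
$$\tau_k=x^d\det\Lambda\,\bigl(1+O(|x|^{-1})\bigr)\quad(|x|\to\infty),\qquad R=O\bigl((1+|x|)^{-1}\bigr).\tag{4.1}$$
The same bounds hold for the derivatives of $R$ and of the error term.

Now take $d=2$ and $\gamma_1=\frac\pi2-\eta$, $\gamma_2=\frac\pi2+\eta$, so that the two components have the same frequency. For real $h$ and $\delta$, set $C=ih$ and
$$f^a=-i\cos\eta\,\bigl(e^{i\delta_a}\psi(\gamma_a)-e^{-i\delta_a}\psi(-\gamma_a)\bigr),\qquad g^a=\frac{e^{-i\delta_a}}{\psi(\gamma_a)}+\frac{e^{i\delta_a}}{\psi(-\gamma_a)},\tag{4.2}$$
where $\delta_2=-\delta_1=\frac\delta2-\frac\pi4$. Write
$$A_a=k\gamma_a+t\cos\eta+\delta_a,\quad S=A_1+A_2,\quad D=A_2-A_1,\quad\sigma=\sin\eta,\quad z=2x\cos^2\eta+ih .$$
Then (3.1) gives
$$G_{aa}=z-\cos2A_a,$$
$$G_{12}=-e^{2\sigma x}\cos\eta\Bigl(\cos S-\frac{\cos D}\sigma\Bigr),\qquad G_{21}=-e^{-2\sigma x}\cos\eta\Bigl(\cos S+\frac{\cos D}\sigma\Bigr).$$
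Using $\cos2A_1\cos2A_2=\cos^2S+\cos^2D-1$, the determinant is
$$z^2-2z\cos S\cos D+\sigma^2\cos^2S+\sigma^{-2}\cos^2D-1 .$$
Completing the square, we obtain the tau functions
$$P_k=(z-cs_k)^2+\Bigl(\frac{s_k^2}{\sigma^2}-1\Bigr)(1-\sigma^2c^2),\tag{4.3}$$
where $c=\cos(2t\cos\eta)$ and $s_k=(-1)^k\sin(2\eta k+\delta)$.

**Structure of the singularities**

The real $x$ axis is the line $\mathrm{Im}\,z=h$, and we take $h>0$. If $|s_k|\le\sigma$, both roots of (4.3) are real at all times. Otherwise they are complex conjugates, and at all times
$$\cos^2\eta\,\Bigl(\frac{s_k^2}{\sigma^2}-1\Bigr)\le(\mathrm{Im}\,z)^2\le\frac{s_k^2}{\sigma^2}-1 .\tag{4.4}$$
If both roots stay below the line then $w_k=1$. If one stays on each side then $w_k=0$.

Let $N=n$ for odd $n$, and $N=n/2$ for even $n$. For an integer $1\le L\le N/2$, choose
$$\eta=\frac\pi{2N},\qquad\delta=-(L-1)\eta,\qquad h^2=\Bigl(\cot^2\eta-\frac12\Bigr)\sin^2L\eta .\tag{4.5}$$
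The $\gamma_a$ are then multiples of $\pi/n$, as required.

For $k=0,\dots,L-1$ modulo $N$ we have $|s_k|\le\sin(L-1)\eta$, so
$$\frac{s_k^2}{\sigma^2}-1\le\frac{\sin L\eta\,\sin(L-2)\eta}{\sigma^2}\le\frac{\cos2\eta\,\sin^2L\eta}{\sigma^2}=(\cot^2\eta-1)\sin^2L\eta<h^2 .$$
For all other $k$ we have $|s_k|\ge\sin(L+1)\eta$. Since $(L+1)\eta\le\pi/2$,
$$\cos^2\eta\,\Bigl(\frac{s_k^2}{\sigma^2}-1\Bigr)\ge\cot^2\eta\,\sin L\eta\,\sin(L+2)\eta\ge\cot^2\eta\,\sin^2L\eta>h^2 .$$
Hence the solution is regular, with $w_k=1$ in the first case and $w_k=0$ in the second.

For odd $n$ its charge is $\alpha_0+\dots+\alpha_{L-1}=e_0-e_L$. Changing the sign of $h$ conjugates $P_k$ and so reverses the charge. After translating $k$, we conclude that *for odd $n$ every root is the charge of a lump*. For even $n$, the case $L=1$ gives lumps of charge $\pm(\alpha_k+\alpha_{k+n/2})$.

## 5 A further massless solution for $A_5$

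When $n=6$ the resonance $m_3=2m_1$ allows us to separate $\alpha_k$ from $\alpha_{k+3}$. Take (4.2) with $\eta=\pi/3$, so that $\sigma^2=\frac34$ and $c=\cos t$. For small $\epsilon>0$ put
$$\delta=-\frac\pi3-\frac{2\epsilon}{\sqrt3},\qquad h=\sqrt{\epsilon/2}.$$
Add a third component, with $C_{33}=1$ and
$$f^3=2i\epsilon\Bigl(\psi(\tfrac\pi2)-i\rho\,\psi(-\tfrac\pi2)\Bigr),\qquad g^3=\frac1{\psi(-\frac\pi2)}+\frac{i\rho}{\psi(\frac\pi2)},\qquad0\le\rho\le1 .$$
Its diagonal entry is
$$G_{33}=1+\epsilon(-1)^k(e^{2it}-\rho^2e^{-2it})-4i\epsilon\rho x .\tag{5.1}$$

We first treat $\rho=0$. The term $C_{33}$ contributes $P_k$ to the determinant. The remainder is $\epsilon(-1)^ke^{2it}$ times the $2\times2$ determinant in which $\Omega(\phi,\phi')$ is replaced by
$$\Omega(\phi,\phi')-\frac{\Omega(\phi,-\frac\pi2)\,\Omega(\frac\pi2,\phi')}{\Omega(\frac\pi2,-\frac\pi2)}.$$
For $\phi\ne\phi'$ this equals $\Omega(\phi,\phi')\,b(\phi)/b(\phi')$, where $b(\phi)=\tan(\frac\phi2-\frac\pi4)$. For $\phi=\phi'$ the correction is $i/\cos\phi$, which cancels between $\gamma_a$ and $-\gamma_a$. Now $b(\pm\frac\pi6)=-3^{\mp1/2}$ and $b(\pm\frac{5\pi}6)=3^{\mp1/2}$. The overall signs drop out of the determinant, and the powers of 3 amount to an imaginary shift of time. Thus
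$$\tau_k=P_k(x,t)+\epsilon(-1)^ke^{2it}P_k(x,t+i\log3).\tag{5.2}$$

For $k=2,5$ we have $s_k=O(\epsilon)$. The roots of (5.2) are therefore within $O(\epsilon)$ of the simple real roots $\pm(1-\frac34c^2)^{1/2}$, and both lie below the line $\mathrm{Im}\,z=h$.

For the other values of $k$, put $\zeta=1-\frac13e^{2it}$. Then
$$\cos(t+i\log3)-\cos t=e^{-it}\zeta,\qquad1-\tfrac34c^2=\tfrac9{16}|\zeta|^2 .$$
Also $s_k^2/\sigma^2-1=\pm\frac43\epsilon+O(\epsilon^2)$, with the upper sign for $k=0,3$ and the lower for $k=1,4$. Substituting $z=cs_k+\sqrt\epsilon\,Z$ in (5.2) gives
$$\tau_k/\epsilon=Z^2+\tfrac34v_k+O(\sqrt\epsilon),\qquad v_0=-v_1=2\zeta\,\mathrm{Re}\,\zeta,\qquad v_4=-v_3=2i\zeta\,\mathrm{Im}\,\zeta .$$
The error is in the coefficients of the quadratic, and is uniform in $t$.

The limiting roots satisfy $(\mathrm{Im}\,Z)^2=\frac38(|v_k|+\mathrm{Re}\,v_k)$. From $\mathrm{Re}\,\zeta\ge\frac23$, $|\mathrm{Im}\,\zeta|\le\frac13$ and $|\zeta|\le\frac43$ we find
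$$\begin{aligned}
k=0:&\quad(\mathrm{Im}\,Z)^2\ge\tfrac32(\mathrm{Re}\,\zeta)^2\ge\tfrac23,\\
k=1:&\quad(\mathrm{Im}\,Z)^2=\tfrac34\,\mathrm{Re}\,\zeta\,(|\zeta|-\mathrm{Re}\,\zeta)\le\tfrac38(\mathrm{Im}\,\zeta)^2\le\tfrac1{24},\\
k=3,4:&\quad(\mathrm{Im}\,Z)^2\le\tfrac38\bigl(\tfrac89+\tfrac29\bigr)=\tfrac5{12}.
\end{aligned}$$
The real $x$ axis lies at $(\mathrm{Im}\,Z)^2=\frac12$. So for small $\epsilon$, which we now fix, $\tau_0$ has one root on each side of it at all times, while every other $\tau_k$ has both roots below. The windings are $w_0=0$ and $w_k=1$ for $k\ne0$.

The field given by (5.2) does not decay at infinity, and we cure this by taking $\rho>0$. By (5.1), $\mathrm{Re}\,G_{33}\ge1-2\epsilon$. Hence $G_{33}$ has no zeros, its winding is independent of $k$, and its matrix $R$ is bounded uniformly in $\rho$. The $2\times2$ block has $R=O(|x|^{-1})$ for large $|x|$. Equation (3.3) therefore gives
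$$\tau_k/G_{33}=P_k\,\bigl(1+O(|x|^{-1})\bigr)$$
uniformly in $t$ and $\rho$. On any bounded interval of $x$, $\tau_k/G_{33}$ converges uniformly to its value at $\rho=0$. For small $\rho>0$ it thus has no zeros and has the windings found above.

The result is a lump of charge $\alpha_1+\dots+\alpha_5=-\alpha_0$. The same estimates with $h<0$ give $+\alpha_0$. Therefore *for $n=6$ each $\pm\alpha_k$ is the charge of a lump*.

## 6 Filling the representations

Combine a core of species $j$, at rest, with any finite collection of lumps at rapidities $\Theta,2\Theta,3\Theta,\dots$. The matrix $R$ in (3.3) is bounded independently of $x$, $t$ and $\Theta$. The entries of $K$ are at most $1/(2\sinh\frac12\Theta)$ in modulus. For large $\Theta$ we therefore have
$$|\det(1+KR)-1|<\tfrac12\qquad\text{for all real }x,t .\tag{6.1}$$
So the combined solution is regular, even while its constituents overlap. We now compute the charge, mass and time delays of any combination of a core with lumps which satisfies (6.1).

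**The charge.** Far along a spacelike or null line, the matrices $R$ of the lumps tend to zero by (4.1). Since $K$ vanishes within the core, $\det(1+KR)\to1$ there. By (6.1) this factor has no winding. The winding of a lump is the same along all spacelike lines, by (4.1) and continuity. Hence the charges of the blocks add.

**The mass.** We use the surface term argument of [10], checking that it survives the slow decay. By (3.3) and (4.1), the derivatives of $u$ and its distance from a vacuum are $O(|x|^{-1})$ at fixed $t$. The potential $V=\beta^{-2}\sum_k(e^{\beta\alpha_k\cdot u}-1)$ vanishes to second order at each vacuum. So the energy and momentum densities are $O(x^{-2})$.

Put $\Sigma=\sum_k\log\tau_k$. Equation (2.2) gives $\partial_+\partial_-\Sigma=-\beta^2V$, and with (2.1) this implies
$$\partial_\mp\Bigl(\tfrac12\beta^2(\partial_\pm u)^2+\partial_\pm^2\Sigma\Bigr)=0 .$$
Each bracket is constant along a family of null lines and tends to zero along them, so it vanishes. Consequently
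$$\tfrac12(u_t^2+u_x^2)+V=-\frac2{\beta^2}\Sigma_{xx},\qquad u_t\cdot u_x=-\frac2{\beta^2}\Sigma_{xt}.$$
Now $\Sigma_x$ runs from $0$ to $nm_j$, and $\Sigma_t\to0$ at both ends. The energy is exactly $M_j$ and the momentum is zero. Without the core, the same argument shows that a lump has zero energy and momentum.

**The time delays.** Add a probe soliton as one more block, with angles $p',q'$ and a rapidity different from those already present. Its matrix $R$ has the single non-zero entry $K(p',q')^{-1}W_k/(1+W_k)$. By (3.3), $\tilde\tau_k/\tau_k$ is the ratio of the values of $\det(1+KR)$ when this entry is $K(p',q')^{-1}$ and when it is $0$.

Along the world line of the probe, as $t\to\pm\infty$, the matrices $R$ of the lumps tend to zero. That of the core has the same limits as for (2.4). The limits of $\tilde\tau_k/\tau_k$ are thus $1$ and $X^{jr}(\theta)$, exactly as for the standard soliton. As in [2], this is a statement about asymptotics, and we do not assert that every scattering solution is regular.

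Any weight of $V_j$ differs from a standard one by a sum of vectors $\pm\alpha_k$. When $n$ is odd or $n=6$, sections 4 and 5 supply a lump for each term. Taking (2.4) as the core, we obtain (I):

*For odd $n$ and for $n=6$, every weight of $V_j$ is the charge of a regular solution with exactly the energy, momentum and time delays of the standard soliton of species $j$.*

## 7 Some explicit solutions at rest

A single lump need not move. Suppose that it has no angle in common with the core, and translate it far to the left. The matrix $R$ of the core is small on the left, that of the lump is small away from the lump, and both are bounded. The product of their norms is therefore uniformly small. By the two-block form of (3.3), condition (6.1) holds and section 6 applies.

For odd $n$, the angles (3.2) differ from $-\pi/2$ by even multiples of $\pi/2n$, while those of the lump (4.5) differ from it by odd multiples. Hence *every weight which differs from a standard weight by a root is carried by a time-periodic solution at rest*. These weights are the sets $J$ obtained from a standard set by moving one element.

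Every two-element set is standard or of this kind. So $V_2$ is filled for all odd $n$, and by taking complements so is $V_{n-2}$. This completes $A_4$.

For $n=7$ and $j=3$ the standard sets are the translates of $\{0,2,4\}$, and any two points at cyclic distance 2 or 3 lie in one of them. Every three-element subset of $\mathbb Z_7$ contains such a pair. This fills $V_3$ and $V_4$, and completes $A_6$.

**The representation $V_3$ of $A_5$**

With $Q=i$ the standard soliton has $J=\{1,3,5\}$. Its angles are multiples of $\pi/3$, whereas those of the lump of section 5 are odd multiples of $\pi/6$. Attaching a lump of charge $-\alpha_3$ or $\alpha_2$ gives $\{1,4,5\}$ or $\{1,2,5\}$. The translates of these three sets are the 14 weights found in [2].

For the remaining six we use the solution of [2] as the core, reflected in $x$. We choose different constants, so that regularity can be checked without graphs. Take $C=1$, $a=2+i/20$ and
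$$f=-2\Bigl(\psi(0)+ia\,\psi(\tfrac\pi3)-ia\,\psi(-\tfrac\pi3)\Bigr),\qquad g=\frac1{\psi(-\pi)}-\frac{ia}{\psi(-\frac{2\pi}3)}+\frac{ia}{\psi(-\frac{4\pi}3)} .$$
With $y=e^{x/2}$ and $s=\sqrt3\,t/2$, equation (3.1) gives
$$\tau_k=1+i(-1)^ky^2\Bigl(y^2-\frac{8a}{\sqrt3}\,y\sin\frac{\pi k}3\cos s+2a^2\bigl(\cos2s-2\cos\frac{2\pi k}3\bigr)\Bigr).\tag{7.1}$$

For $k\ne0,3$ the bracket is the perfect square $(y\mp2a\cos s)^2$, as noticed in [2]. A zero would require $y(y\mp2a\cos s)=\kappa$ with $\kappa^4=-1$. The imaginary part of this equation forces $y\ge10/\sqrt2>7$, and then its left side has modulus greater than one. So there are no zeros. Choosing a time with $\cos s=0$ shows that these windings are standard.

For $k=0,3$, put $Y=y^2$ and $\ell=2-\cos2s\in[1,3]$. Then
$$\tau_k=1\pm2\ell Y\,\mathrm{Im}(a^2)\pm iY\bigl(Y-2\ell\,\mathrm{Re}(a^2)\bigr),$$
with the upper signs for $k=0$. Thus $\tau_0$ stays in the right half plane and has the standard winding. The curve $\tau_3$ starts into the upper half plane and crosses the real axis once, at
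$$1-4\ell^2\,\mathrm{Re}(a^2)\,\mathrm{Im}(a^2)<-2 .$$
Its argument changes by $3\pi/2$ instead of $-\pi/2$. So (7.1) is a core with $J=\{1,4,5\}$.

Its angles are again multiples of $\pi/3$. Attaching the lump of charge $\alpha_0=e_0-e_1$ gives a quasi-periodic solution at rest with $J=\{4,5,0\}$. The translates of this set are the six missing weights, among them the highest weight $\{1,2,3\}$. *All 20 weights of $V_3$ are therefore filled by solutions at rest*, and (II) is proved.

**Exponentially localised solutions**

Let $n$ be odd. Complex conjugation of the $\tau_k$ exchanges $V_j$ and $V_{n-j}$, so we may assume that $j$ is even. We use the breathers of [5], whose regularity is analysed there and, for $A_2$, in [11]. Two solitons of species $b$ with rapidities $\pm i\vartheta$ give
$$\tau_k=1+2\omega^{bk}e^{\mu x}\cos\nu t+X\omega^{2bk}e^{2\mu x},\tag{7.2}$$
$$\mu+i\nu=m_be^{i\vartheta},\qquad X=\frac{\sin^2\vartheta}{\sin^2\vartheta-\sin^2(\pi b/n)} .$$
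The mass is $2M_b\cos\vartheta$. Dividing (7.2) by $\omega^{bk}e^{\mu x}$ and separating real and imaginary parts shows that there are no zeros if $X\cos^2(2\pi bk/n)>1$ for all $k$. Since $n$ is odd, it is enough that
$$X\sin^2(\pi/2n)>1 .\tag{7.3}$$
Choosing a time with $\cos\nu t=0$ shows that the charge is a standard one of species $2b$ modulo $n$. The factor seen by a probe is $X^{br}(\theta+i\vartheta)X^{br}(\theta-i\vartheta)$.

We need two kinds of breather. First take $b=j/2$, and let $\vartheta$ decrease to $\pi b/n$. Then $X\to+\infty$, so (7.3) holds. The mass tends to $M_j$ from below, and by (2.6) the probe factor tends to $X^{jr}(\theta)$.

Secondly take $b=(n\pm1)/2$, and let $\vartheta$ increase to $\pi/2$. Then $X$ decreases to $1/\sin^2(\pi/2n)$, so (7.3) holds, while the mass tends to zero. After translating $k$, the charge is any desired weight of $V_1$ or $V_{n-1}$ respectively. The probe factor tends to
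$$\frac{\sinh^2\theta+\cos^2\frac{\pi(b-r)}n}{\sinh^2\theta+\cos^2\frac{\pi(b+r)}n},$$
which is inverted by $b\to n-b$. A pair of these light breathers, one for each sign, therefore carries any chosen root, with mass tending to zero and probe factor tending to one.

Given a non-standard weight, take one breather of the first kind and enough light pairs to make up the charge. Choose the light breathers with distinct values of $\vartheta$, and so that the total mass is exactly $M_j$. Near the limit, no two constituents of different breathers have a rapidity difference in $\frac{i\pi}n\mathbb Z$. Their interaction coefficients in (2.5) are therefore finite and non-zero.

Add the breathers one at a time. Suppose that the solution built so far has top growth rate $\mu'$ and satisfies $|\tau_k|\ge\mathrm{const}\cdot(1+e^{\mu'x})$. Place the next breather at $x=x_0$, and divide each of its two coefficients $Q_l$ by the product of its interaction coefficients with all the earlier constituents. As $x_0\to\infty$, formula (2.5) has the following form, up to a uniform factor $1+o(1)$:

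* for $x\le x_0/2$, it is the old $\tau_k$;
* for $x\ge x_0/2$, it is the top term of the old $\tau_k$ times the tau function of the new breather.

Thus for large $x_0$ the solution is regular, it satisfies a lower bound of the same kind, and the charges add. The masses add and the probe factors multiply. Letting the angles approach their limits proves (III).

## 8 The theories with $n$ even

Let $n$ and $j$ be even. The standard sets $J$ are invariant under the half turn $k\to k+n/2$. Any two invariant weights differ by a sum of vectors $\pm(\alpha_k+\alpha_{k+n/2})$. By sections 4 and 6, all $\binom{n/2}{j/2}$ invariant weights therefore occur with the correct mass and time delays.

Now let $n\ge4$ be a power of two. Consider any regular solution for which $\tau_k$ is a polynomial, with coefficients independent of $k$, in $x$ and the ratios
$$\frac{\psi_k(\phi)}{\psi_k(\phi')}\quad\Bigl(\phi,\phi'\in\frac{2\pi}n\mathbb Z\Bigr),\qquad\frac{\psi_k(\gamma)}{\psi_k(-\gamma)}\quad\Bigl(\gamma\in\frac\pi n\mathbb Z\Bigr).\tag{8.1}$$
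Suppose also that a single term dominates at each end of the $x$ axis. The first family contains the exponential of a soliton of even species at rest, and all of its left-moving and right-moving modes in the sense of [1, 2]. The second contains the exponentials of all lumps at rest. No bound is placed on the degree of the polynomial.

The number $\chi=e^{i\pi/n}$ has degree $n$ over $\mathbb Q$, and $2i\sin(\pi l/n)=\chi^l+\chi^{n-l}$. Hence the numbers $\sin(\pi l/n)$, $1\le l\le n/2$, are rationally independent. By Kronecker's theorem there is a sequence of times along which
$$e^{it\sin(\pi l/n)}\to i^{\,l},\qquad1\le l\le n/2 .$$
Since $4$ divides $n$, the symmetries of the sine then give, for every integer $l$,
$$e^{it\sin(2\pi l/n)}\to(-1)^l,\qquad e^{2it\sin(\pi l/n)}\to(-1)^l .$$
These are precisely the factors produced in (8.1) by the shift $k\to k+n/2$. So along this sequence $\tau_k(x,t)\to\tau_{k+n/2}(x,0)$, term by term.

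The limit has no real zeros, and the dominant terms control the argument outside a fixed interval. The windings therefore converge. Since $w_k$ is independent of time, $w_k=w_{k+n/2}$. Thus *the charge of any such solution is invariant under the half turn*. This applies to each lump separately, so adding moving lumps as in section 6 cannot change the conclusion. This proves (IV). In particular, the four missing weights of $V_2$ in $A_3$ do not occur in this class.

Two questions remain open. We have not filled all the representations for even $n>6$, and the obstruction above covers only powers of two and even species. Nor do we know whether, for odd $n\ge9$, every weight is carried by a solution which is at rest and also has the exact time delays.

We note finally that the argument of section 6 produces any charge differing from a weight of $V_j$ by an element of the root lattice. For odd $n$ and for $n=6$, then, regularity, mass and time delays allow all the weights of $V_j$, but they do not single those weights out.
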